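# Fractal index, Farey fractions and all two-term identities between central charges

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fractal index of a universal class $h$ of fractons is the central charge $c[\nu]$ of exclusion statistics with $\nu=2-h$. For arbitrary rational parameters and coefficients, we determine every identity between two such central charges that follows from the five-term relation of the Rogers dilogarithm. Apart from particle-hole duality and the classical values at $\nu=\frac12,1,2$, there is exactly one, $i_f[\frac43]+2\,i_f[\frac95]=2$. The proof recovers the Farey fraction $\nu$ from its number field and the leading digit of a 2-adic dilogarithm. For identities of any length, the same list is complete on the integers and on the Laughlin and principal Jain fractions. Over all rational parameters, these identities form a finite-dimensional space modulo duality.

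We study linear relations between the central charges of ideal gases with fractional exclusion statistics [1]. Da Cruz and de Oliveira [2] attached a fractal index to each universal class $h$ and arranged the classes in Farey series. For integer $\nu$ they connected the index with the central charge through the duality $\nu\leftrightarrow1/\nu$. The dilogarithm formula and the duality are now known for all $\nu$ [3]. Identities with a single term occur only at $\nu=\frac12,1,2$, the values in Zagier's rank one classification [4].

For two terms, examples are due to Lewin [5] and Bytsko [6], among others. The closest recent work is by Hakimoglu-Brown. He classified a family of two-term identities over cubic fields [7], and the modular Nahm sums of rank two [8]. Modularity implies a dilogarithm identity [9], but it is a stronger condition, so [8] does not determine the identities themselves.

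In this Letter we find all two-term identities between these central charges, with no bound on the parameters, the coefficients or the degree of the number field. We then treat identities of any length.

In the definitions of [2], a class $1<h<2$ has statistical parameter $\nu=2-h$, and its single-particle partition function satisfies $\xi=\Theta^\nu/(1-\Theta)$. Let $x\in(0,1)$ solve $x^\nu=1-x$, and put $z_\nu=1-x$. Taking $\Theta$ as the variable of integration gives the known formula

$$
i_f[h]=\frac6{\pi^2}\int_\infty^1\frac{d\xi}{\xi}\ln\Theta
=\frac6{\pi^2}\Big\{\mathrm{Li}_2(1-x)+\frac\nu2\ln^2x\Big\}
=\frac{L[z_\nu]}{L[1]}=c[\nu], \tag{1}
$$

where $L[z]=\mathrm{Li}_2(z)+\frac12\ln z\ln(1-z)$ is the Rogers dilogarithm. The last equality defines $c[\nu]$ for every $\nu>0$, and $z_{1/\nu}=1-z_\nu$.

Let $\mathcal P$ be the rational vector space generated by symbols $[z]$, $z\in\overline{\mathbb Q}\setminus\{0,1\}$, subject to $[1-z]=[1/z]=-[z]$ and to the five-term relation

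$$
[x]+[y]=[xy]+\Big[\frac{x(1-y)}{1-xy}\Big]+\Big[\frac{y(1-x)}{1-xy}\Big],\qquad xy\neq1. \tag{2}
$$

For rational $\nu>0$ put $\beta_\nu=[z_\nu]$. A *five-term identity* between central charges is a relation $\sum m_\nu\beta_\nu=0$ with rational $m_\nu$. It implies that $\sum m_\nu c[\nu]$ is rational [4]. Table I lists the known ones.

**Table I**

| Relation in $\mathcal P$ | Central charges | Origin |
|---|---|---|
| $\beta_1=0$ | $c[1]=\frac12$ | fermions |
| $\beta_{1/2}=0$ | $i_f[\frac32]=\frac35$ | golden ratio |
| $\beta_\nu+\beta_{1/\nu}=0$ | $c[\nu]+c[1/\nu]=1$ | particle-hole duality |
| $\beta_{2/3}+2\beta_{1/5}=0$ | $i_f[\frac43]+2\,i_f[\frac95]=2$ | Lewin [5] |

The last line comes from $X^5+X-1=(X^2-X+1)(X^3+X^2-1)$. If $t$ is the real root, then $z_{1/5}=t$, $z_{2/3}=t^2$ and $t/(1+t)=1-t^2$. Setting $x=y=t$ in (2), and in the same equation for $L$, gives both forms of the identity. It agrees with the rounded values $0.56$ and $0.721$ tabulated in [2].

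**Theorem 1.** *Let $\nu\ne\nu'$ be rational numbers in $(0,1)$, both different from $\frac12$. Then $\beta_\nu$ and $\beta_{\nu'}$ are linearly dependent if and only if $\{\nu,\nu'\}=\{\frac23,\frac15\}$. Hence every five-term identity between two central charges with positive rational parameters follows from Table I.*

**Theorem 2.** *Consider five-term identities with any number of terms.*

*(a) If each parameter, or its reciprocal, is an integer, a Jain fraction $m/(2m\pm1)$ or a member of the Farey series of order 6, then the identity follows from Table I.*

*(b) After all parameters are brought into $(0,1]$ by duality, no identity involves a denominator larger than $10^{270}$. Hence the identities form a finite-dimensional space modulo duality.*

Both theorems concern five-term identities. Every rational relation between the real numbers $c[\nu]$ is conjectured to be of this kind [4], but we do not prove this. As far as we know, even the irrationality of $c[3]$ is open.

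From now on $\nu=q/p$ is in lowest terms, with $0<q<p$ and $p\ge3$. Primed symbols refer to a second fraction $\nu'$. We have $z_\nu=t^q$, where $t\in(0,1)$ is the positive root of

$$
f(X)=X^p+X^q-1. \tag{3}
$$

By the theorem of Ljunggren and Tverberg [10], $f$ is irreducible unless $6\mid p+q$. In that case it is $X^2-X+1$ times an irreducible polynomial. Let $f_0$ be the minimal polynomial of $t$. Its degree $d$ is $p$ or $p-2$, and $d\ge3$. Put $K=\mathbb Q(t)\subset\mathbb R$. This field equals $\mathbb Q(z_\nu)$, because $t^p=1-t^q$ and $p,q$ are coprime.

The proof rests on five properties. The first three concern $K$.

**P1.** *The roots of $f$ are distinct modulo 2, and $f_0$ has Galois group $S_d$.*

We follow the ramification argument of Osada [11]. A multiple root $\tau$ of $f$ modulo a prime $\ell$ satisfies

$$
(p-q)\tau^q=p,\qquad (p-q)\tau^p=-q .
$$

Since $\tau\neq0$ and $p,q$ are coprime, this forces $\ell\nmid pq(p-q)$, so $\ell\neq2$. It also determines $\tau$. The root is only double, because $(X\,d/dX)^2f$ takes the value $-pq$ there.

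Every inertia group is therefore trivial or generated by a transposition. These groups generate the Galois group, by Minkowski's theorem. A transitive group generated by transpositions is the full symmetric group.

**P2.** *We have $\beta_\nu\ne0$. If $\beta_\nu$ and $\beta_{\nu'}$ are proportional, then $K=K'$. If $p$ is even and $\nu'=1-\nu$, then $K\neq K'$.*

The polynomial $f$ has no negative root when $p$ is odd, and exactly one, $t_-<-1$, when $p$ is even. So $z_\nu$ has a non-real conjugate. The Bloch–Wigner dilogarithm is a linear form on $\mathcal P$, and it vanishes on $[z]$ exactly when $z$ is real [4]. Hence $\beta_\nu$ is not fixed by $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$.

The stabilizer of $\beta_\nu$ contains $\mathrm{Gal}(\overline{\mathbb Q}/K)$, which is a maximal subgroup by P1. The two groups are thus equal, and the first two claims follow.

For even $p$, substitution in (3) shows that the positive root belonging to $1-\nu$ is $-1/t_-$. By P1, different roots of $f_0$ generate different fields.

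**P3.** *Let $p$ be odd. Then $K$ has a prime ideal of norm 3 exactly when $q$ is odd and $6\nmid p+q$. It has a prime ideal of norm 5 exactly when $q\equiv2$ or $q\equiv p\pmod 4$. If instead $p=p'\equiv2\pmod4$ and $K=K'$, then $q\equiv q'\pmod4$.*

The number $t$ is a unit and $f(1)=1$, so a prime of norm 3 must divide $1+t$. The norm of $1+t$ has absolute value $|f_0(-1)|$. This is 3 in the stated case and 1 otherwise.

Modulo a prime of norm 5 we have $t\not\equiv\pm1$, since $f(\pm1)\in\{1,-1,-3\}$. Such a prime must therefore divide $1+t^2$. The norm of $1+t^2$ is $|f_0(\sqrt{-1})|^2=|f(\sqrt{-1})|^2$. This is 5 in the stated cases and 1 otherwise. Conversely, an algebraic integer of prime norm generates a prime ideal of that norm.

For even $p$ the discriminant of $f$ is $\pm\big(p^p+q^q(p-q)^{p-q}\big)$, with a sign that depends only on $p$ [12]. It is congruent to $\pm q(p-q)$ modulo 8. If $K=K'$, the two odd discriminants differ by a square factor. So $8\mid(q-q')(p-q-q')$, and for $p\equiv2\pmod 4$ this gives $4\mid q-q'$.

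These invariants leave many fractions unseparated, so we now use the element $\beta_\nu$ itself. Coleman's 2-adic dilogarithm

$$
\mathcal D(z)=\mathrm{Li}_2(z)+\tfrac12\log z\,\log(1-z),\qquad \log2=0,
$$

satisfies the defining relations of $\mathcal P$ [13]. Each embedding of $\overline{\mathbb Q}$ in $\overline{\mathbb Q}_2$ thus gives a linear form on $\mathcal P$. On a residue disc where $z$ and $1-z$ are units, $\mathcal D$ is a convergent power series, and

$$
2\,d\mathcal D=\log z\;d\log(1-z)-\log(1-z)\,d\log z. \tag{4}
$$

Let $\mathcal O$ be the ring of integers of the maximal unramified extension of $\mathbb Q_2$. By P1, all $d$ embeddings of $K$ send $t$ into $\mathcal O^\times$.

If $pq$ is even, put $y=t^e$, where $e$ is the even one of $p,q$. If $pq$ is odd, put $y=1-1/z_\nu=-t^{p-q}$. In both cases $[y]=\pm\beta_\nu$, and $y$ and $1-y$ are units. For each embedding define elements of $\overline{\mathbb F}_2$ by

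$$
a=\frac{y}{1+y}\bmod 2,\qquad w=a+a^2 .
$$

**P4.** *If $pq$ is odd, then $\mathcal D(y)\in2\mathcal O$. If $pq$ is even, then $\mathcal D(y)\in4\mathcal O$. Modulo 2 we have, respectively,*

$$
\frac{\mathcal D(y)}2\equiv w,\qquad\qquad
\Big(\frac{\mathcal D(y)}4\Big)^2\equiv w+\frac{pq}2\,w^2 . \tag{5}
$$

We expand around a root of unity, as Besser does for larger primes [14]. Such an expansion was applied to the cubic field of Lewin's identity in [15].

Write $y=\omega(1+\epsilon)$, where $\epsilon\in2\mathcal O$ and $\omega\ne1$ is a root of unity of odd order. Proposition 2.1 of [14], which has no restriction on the prime, states that $\mathrm{Li}_m(\omega)-2^{-m}\mathrm{Li}_m(\omega^2)$ is integral and congruent to $\omega/(1-\omega^2)$ modulo 2. Applying this around the finite orbit $\omega,\omega^2,\omega^4,\dots$ gives $\mathrm{Li}_m(\omega)\in2^m\mathcal O$, and then $2^{-m}\mathrm{Li}_m(\omega)\equiv\sqrt\omega/(1+\omega)$. For $m=1,2$ this reads

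$$
\tfrac12\log(1-\omega)\equiv\tfrac14\mathrm{Li}_2(\omega)\equiv\sqrt w \pmod 2. \tag{6}
$$

Put $\alpha=\omega/(1-\omega)$, so that $\alpha\equiv a$ and $1-y=(1-\omega)(1-\alpha\epsilon)$. Integrating (4) gives

$$
\mathcal D(y)=\mathrm{Li}_2(\omega)-\tfrac12\log(1-\omega)\log y
+\sum_{j,k\ge1}\frac{(-1)^j(k-j)}{2jk(j+k)}\,\alpha^k\epsilon^{j+k}. \tag{7}
$$

Let $\operatorname{ord}$ be the 2-adic valuation and put $N=j+k$. Terms with $j=k$ vanish. Any other term has valuation at least

$$
N-1+\operatorname{ord}(k-j)-\operatorname{ord}(jkN).
$$

If $\operatorname{ord}j\ne\operatorname{ord}k$, this bound equals $(j-\operatorname{ord}j)+(k-\operatorname{ord}k)-1$. That is 1 for $\{j,k\}=\{1,2\}$ and at least 2 otherwise. If $\operatorname{ord}j=\operatorname{ord}k=\mu$, then $N\ge2^{\mu+2}$, and the bound is at least $N-\mu-\operatorname{ord}N\ge N+2-2\log_2N\ge2$.

The double sum is therefore congruent to $-(\alpha+\alpha^2)\epsilon^3/12$ modulo 4. When $\epsilon\in4\mathcal O$, it lies in $16\mathcal O$.

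If $pq$ is odd, then $p-q$ is even, so $\epsilon\equiv2\pmod4$ and $\log y\in4\mathcal O$. The first two terms of (7) lie in $4\mathcal O$, and the sum is $2w$ modulo 4.

If $pq$ is even, then $\epsilon\in4\mathcal O$ and $1-y=t^{\bar e}$ with $\bar e$ odd. We have $\bar e\log y=e\log(1-y)$ and $\log(1-y)\equiv\log(1-\omega)\pmod4$. Hence $\log y\equiv e\log(1-\omega)\pmod 8$. Now (6) and (7) give $\mathcal D(y)/4\equiv\sqrt w+(e/2)w$. Since $e/2\equiv pq/2 \pmod 2$, this proves P4.

We next collect the residues (5) into polynomials over $\mathbb F_2$. For odd $p$, let $n$ be the odd one of $q$ and $p-q$. Then $\{a,a+1\}=\{T^n,T^p\}$, where $T$ is the residue of $t$ or of $1/t$. Replacing $a$ by $a+1$ does not change $w$, so we may take $a=T^n$. For even $p$ we have $a=t^{p-q}$ and $a+1=t^{-q}$ modulo 2.

In either case $a$ determines $t$ modulo 2. The $p$ roots of $f$ modulo 2 therefore give the $p$ distinct roots of

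$$
F(a)=\begin{cases}a^p+(a+1)^n,&p\text{ odd},\\ a^q(a+1)^{p-q}+1,&p\text{ even}.\end{cases}
$$

We now regard $a$ as an indeterminate, with $w=a+a^2$ and $r=w+w^2=a+a^4$. Define polynomials $E_N$ by $E_N(w)=a^N+(a+1)^N$. They satisfy $E_{2N}=E_N^2$ and $E_N(0)=1$. For odd $N\ge3$ we have $E_N\equiv1+w \pmod{w^2}$.

The monic polynomial whose roots are the $p$ values of $w$ is

$$
P(w)=F(a)F(a+1)=\begin{cases}w^p+w^n+E_{p+n}(w),&p\text{ odd},\\ w^p+1+w^nE_{p-2n}(w),&p\text{ even},\end{cases} \tag{8}
$$

where $n=\min(q,p-q)$ for even $p$. Both subscripts in (8) are even, so both $E$'s are squares.

Let $Q(r)$ be the monic polynomial whose roots are the right-hand sides of (5) at the $d$ embeddings of $K$. The two roots of $X^2-X+1$ give $w=1$. Together with P3, this yields Table II.

**Table II**

| Row | Fraction | $d$ | Prime of norm 3 | Prime of norm 5 | $Q(r)$ |
|---|---|---|---|---|---|
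| 1 | $pq$ odd, $6\nmid p+q$ | $p$ | yes | iff $4\mid p-q$ | $P(r)$ |
| 2 | $6\mid p+q$ | $p-2$ | no | iff $4\mid p-q$ | $P(r)/(1+r)^2$ |
| 3 | $q\equiv0 \pmod 4$ | $p$ | no | no | $P(r)$ |
| 4 | $q\equiv2 \pmod 4$ | $p$ | no | yes | $P(w)P(w+1)$ |
| 5 | $p\equiv0 \pmod 4$ | $p$ | not used | not used | $P(r)$ |
| 6 | $p\equiv2 \pmod 4$ | $p$ | not used | not used | $P(w)P(w+1)$ |

**P5.** *If $\beta_\nu$ and $\beta_{\nu'}$ are proportional, then $Q=Q'$.*

By P2 the fields coincide. The vectors of values of $\mathcal D(y)$ and $\mathcal D(y')$ over the $d$ embeddings are then proportional, with a rational ratio. Divide each vector by 2 or 4 as in P4.

Neither vector vanishes modulo 2. Indeed $a\notin\mathbb F_2$, so $w\neq0$, and $w+w^2$ vanishes for at most two of the $d\ge3$ distinct values of $a$. The rational ratio is therefore a 2-adic unit, and the two reductions are equal.

The roots of $Q$, with their multiplicities, are permuted by squaring, and likewise for $Q'$. So the square in (5) has no effect, and $Q=Q'$.

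We can now prove Theorem 1. Suppose that $\beta_\nu$ and $\beta_{\nu'}$ are proportional, so that $K=K'$ and $Q=Q'$. The degree is odd in rows 1–4 of Table II and even in rows 5 and 6. The table therefore leaves two possibilities. Either both fractions lie in one row and $p=p'$, or, after exchanging them, $\nu'$ lies in row 2, $\nu$ lies in row 3 or 4, and $p'=p+2$.

*Both fractions lie in one of the rows 1, 2, 3, 5.* Then $P=P'$. By (8), the lowest odd-degree term of $P$ is $w^n$, so $n=n'$. For odd $p$ the numerators have the same parity, which gives $\nu=\nu'$. For even $p$ we get $\nu'=\nu$ or $\nu'=1-\nu$, and P2 excludes the latter.

*The fraction $\nu'$ lies in row 2 and $\nu$ in row 3.* Then $P'(r)=(1+r^2)P(r)$. The odd-degree terms give

$$
r^{p+2}+r^{q'}=r^{p+2}+r^p+r^{n+2}+r^n .
$$

This requires $p=n+2$, that is $q=2$, which is not in row 3.

*The fraction $\nu'$ lies in row 2 and $\nu$ in row 4.* Then

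$$
P'(w+w^2)=(1+w^2+w^4)\,P(w)\,P(w+1). \tag{9}
$$

The field has a prime of norm 5, so $p'\equiv q'\pmod4$. Thus $p'+q'$ is twice an odd number that is at least 3, and $E_{p'+q'}(r)\equiv1+r^2\pmod{r^4}$. On the other side $4\mid p+n$. So $E_{p+n}$ is a fourth power, and $p,n$ are congruent to $1,3$ modulo 4 in some order.

Let $\delta_k=1$ if $k\in\{p,n\}$, and $\delta_k=0$ otherwise. Let $\delta'_k=1$ if $k=q'$, and $\delta'_k=0$ otherwise. Put $s=E_{p+n}(1)\in\mathbb F_2$. Since $p'\ge5$, we have modulo $w^4$

$$
\begin{aligned}
P'(w+w^2)&\equiv1+\delta_1'w+(1+\delta_1')w^2+\delta_3'w^3,\\
P(w)&\equiv1+\delta_1w+\delta_3w^3,\\
P(w+1)&\equiv s+w^2+w^3 .
\end{aligned}
$$

The constant term of (9) gives $s=1$. The right side of (9) is then $1+\delta_1w+(1+\delta_3)w^3$ modulo $w^4$.

The coefficient of $w^2$ gives $q'=1$, so $\delta'_3=0$. The coefficients of $w$ and $w^3$ then give $\delta_1=\delta_3=1$. Thus $(p,n)=(3,1)$, which means $\nu=\frac23$ and $\nu'=\frac15$. This is Lewin's identity.

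*Both fractions lie in row 4, or both in row 6.* Put $\zeta=a^i(a+1)^j$, with the integers $i,j$ of Table III. By P3, the two fractions lie on the same line of that table. On every line $i\neq j$.

**Table III**

| Case modulo 4 | $4i$ | $4j$ | $w+\zeta^4$ | $k$ |
|---|---|---|---|---|
| $p\equiv1$ | $1-p$ | $1+n$ | $a^{1-p}(a+1)F$ | $2-p$ |
| $p\equiv3$ | $1+p$ | $1-n$ | $a(a+1)^{1-n}F$ | $2-n$ |
| $p\equiv2$, $q\equiv1$ | $1-q$ | $1-p+q$ | $\zeta^4F$ | $2-p$ |
| $p\equiv2$, $q\equiv3$ | $1+q$ | $1+p-q$ | $wF$ | $2$ |

For $\gamma\in\mathbb F_4$, a subscript $\gamma$ will denote the substitution $a\to a+\gamma$. Then $\prod_\gamma F_\gamma=P(w)P(w+1)=Q(r)$ and $\prod_\gamma(a+\gamma)=r$. The fourth column of Table III gives

$$
\prod_{\gamma\in\mathbb F_4}(w_\gamma+\zeta_\gamma^4)=r^kQ(r).
$$

Put $\rho=w+w^4$. Since $w_\gamma=w+\gamma+\gamma^2$ and $\gamma+\gamma^2\in\mathbb F_2$, we have $w_\gamma=\rho+w_\gamma^4$. Define

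$$
\Pi(Z)=\prod_{\gamma\in\mathbb F_4}(Z+\zeta_\gamma+w_\gamma)=Z^4+b_1Z^3+b_2Z^2+b_3Z+b_4 .
$$

Then

$$
r^kQ(r)=\prod_\gamma\big(\rho+(\zeta_\gamma+w_\gamma)^4\big)
=(\rho+b_4)^4+b_3^4\rho+b_2^4\rho^2+b_1^4\rho^3. \tag{10}
$$

As $d\rho/da=1$, the element $\rho$ is not a square. So $1,\rho,\rho^2,\rho^3$ are linearly independent over the subfield of fourth powers in $\mathbb F_4(a)$.

Table III shows that $4\mid k-k'$. Put $\Lambda=r^{(k-k')/4}$. Comparing the four coefficients of (10) for $\nu$ and $\nu'$, and taking fourth roots, we obtain the polynomial identity

$$
\Pi(Z)+Z^4+\rho=\Lambda\,\big(\Pi'(Z)+Z^4+\rho\big). \tag{11}
$$

Suppose $k\ne k'$. This can happen only on the second line of Table III. We may assume $n<n'$, so that $\Lambda=r^{j-j'}$ vanishes at $a=0$. Setting $Z=w$ in (11) gives

$$
\Pi(w)+\Lambda\,\Pi'(w)=(1+\Lambda)\,w. \tag{12}
$$

The factors of $\Pi(w)$ with $\gamma\in\mathbb F_2$ multiply to $w^{i+j}$, and the other two are regular at $a=0$. The same holds for $\Pi'(w)$, with $i'=i$. The left side of (12) therefore vanishes at $a=0$ to order at least $i+j=(q+2)/4$. This is at least 2, because $q\ge q'+4\ge6$. The right side has a simple zero, a contradiction.

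Hence $\Lambda=1$ and $\Pi=\Pi'$. Comparing roots gives $\zeta'=\zeta_\gamma+\gamma+\gamma^2$ for some $\gamma\in\mathbb F_4$. In particular $\zeta_\gamma=(a+\gamma)^i(a+\gamma+1)^j$ has coefficients in $\mathbb F_2$.

If $\gamma\notin\mathbb F_2$, conjugation exchanges $\gamma$ and $\gamma+1$, which would force $i=j$. So $\gamma\in\mathbb F_2$ and $\{i,j\}=\{i',j'\}$. For odd $p$ this gives $\nu=\nu'$. For even $p$ it gives $\nu'=\nu$ or $\nu'=1-\nu$, and P2 again excludes the latter. Theorem 1 is proved.

We turn to Theorem 2. Each $\beta_\nu$ lies in the Bloch group, since $z_\nu\wedge(1-z_\nu)=t^q\wedge t^p=0$. By the theorems of Borel and Suslin, an element of the rational Bloch group of $\overline{\mathbb Q}$ is zero if the Bloch–Wigner dilogarithm vanishes on all its conjugates [4]. This applies to the sum of the $d$ conjugates of $\beta_\nu$, where complex conjugate terms cancel.

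By P1 and P2, the conjugates of $\beta_\nu$ therefore span a copy of the irreducible standard representation of $S_d$. This Galois representation determines $K$ up to isomorphism. Its kernel gives the normal closure, and its character identifies the transpositions. An automorphism of $S_d$ that preserves transpositions is inner.

A relation $\sum m_\nu\beta_\nu=0$ thus splits into one relation for each isomorphism class of fields. By P2 and Theorem 1, a part with at most two terms is trivial or a multiple of Lewin's identity. It remains to show that no three of the fractions concerned have isomorphic fields.

For (a), first apply duality and discard $\nu=\frac12,1$. For example, the Farey series of order 6 separates by degree as follows:

$$
d=3:\ \tfrac13,\tfrac23,\tfrac15;\qquad d=4:\ \tfrac14,\tfrac34;\qquad
d=5:\ \tfrac25,\tfrac35,\tfrac45;\qquad d=6:\ \tfrac16,\tfrac56 .
$$

In even degree, the only further fractions are the $1/d$, so there are at most two in all.

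A Jain fraction has $2(p+q)=3p\pm1$, so its degree is $p$. Each odd degree $d$ thus contains two Jain fractions, one with odd and one with even numerator. By P3, a prime of norm 3 can occur only for the first of these and for $1/d$. The fractions without such a prime are the second Jain fraction and at most one other, namely $1/(d+2)$ if $d\equiv3\pmod6$, or $\frac45$ if $d=5$. Each group has at most two members, which proves (a).

For (b) we use the theorem of Amoroso and David, in the explicit form of Amoroso and Viada [16]. Two multiplicatively independent numbers in a field of degree $d$ have Weil heights whose product is at least $d^{-1}(33600\ln3d)^{-36}$.

Suppose that $K\cong K'$ and $d\ge10^{269}$. Let $\tilde t\in K'$ be the image of $t$, which is a real root of $f$. By Landau's inequality, $\tilde t$ and $t'$ have Mahler measure at most $\sqrt3$, and so height less than $1/d$. Since $d>(33600\ln3d)^{36}$, they are multiplicatively dependent. Up to sign, both are then powers of one unit $\eta\ne\pm1$ of $K'$.

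By P1, the field $K'$ has no proper subfield other than $\mathbb Q$ and no non-trivial automorphism. So $\eta$ has degree $d$ and is not conjugate to $1/\eta$. Smyth's theorem [17] then says that its Mahler measure exceeds $1.324$. As $1.324^2>\sqrt3$, both exponents are $\pm1$.

Thus $t'=\pm\tilde t^{\pm1}$. Because $0<t'<1$, either $t'=t$, or $p$ is even and $t'=-1/t_-$. A fraction is determined by its positive root and its denominator. For odd $d$ there is one possible root and there are at most two denominators. For even $d$ there are two possible roots and one denominator. In both cases at most two fractions share the field, which proves (b).

The coefficients in these identities have a physical meaning. A one-dimensional mixture of ideal species with velocities $v_\nu$ has a low-temperature specific heat proportional to $\sum c[\nu]/v_\nu$. Rational weights therefore describe multiplicities and commensurate velocities. Take two distinct rational classes in $1<h<2$. By Theorem 1, a five-term identity makes their weighted central charge rational only for $h=\frac43$ and $h=\frac95$, with weights in the ratio $1:2$. In particular, the symmetry $h\to3-h$ of [2] gives no identity between distinct classes.

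In summary, we have determined all five-term identities between two central charges at rational statistical parameters. They consist of particle-hole duality, the classical values and one relation between two members of the Farey series of order 6. For the Laughlin and principal Jain fractions the list is complete for any number of terms. A further five-term identity would need at least three fractions with isomorphic fields and denominators at most $10^{270}$. We expect that none exists, but we have not excluded this finite range.
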